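\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\zb}{{\bar z}}

\begin{document}

\title[Willmore spheres and the Birkhoff--Grothendieck splitting]
{Willmore spheres in $\HP^n$ and the Birkhoff--Grothendieck splitting}
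\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Leschke, the energy of a Willmore sphere in $\HP^n$
lies in $4\pi\N$, and the sphere comes from a rational curve, through
a twistor projection or a minimal surface with planar ends.

We give a short proof which does not use B\"acklund transforms. The
Birkhoff--Grothendieck splitting of one holomorphic bundle yields a
constant subspace of $\H^{n+1}$, and both assertions are read off
from the quotient by this subspace.
\end{abstract}

\maketitle

\section{Introduction}

Bryant \cite{bryant} showed that Willmore spheres in $S^3$ are
inversions of minimal surfaces with planar ends. In $S^4=\HP^1$ one
has to add the twistor projections of rational curves, as was shown by
Ejiri \cite{ejiri} and Montiel \cite{montiel}. Leschke
\cite[Thm.~7.5]{leschke} extended this classification to Willmore
spheres $f:S^2\to\HP^n$: the Willmore energy lies in $4\pi\N$, and
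either $f$ is a minimal surface in $\R^4$ with planar ends, or $f$ or
its dual curve is, possibly after projection to a smaller $\HP^m$, dual
to the twistor projection of a rational curve. The purpose of this note
is to give a simpler proof of her theorem, for all $n$ and with
Weierstrass points allowed.

A Willmore curve carries a harmonic complex structure $S$, whose
derivative is described by two Hopf fields $A$ and $Q$. The proof in
\cite{leschke}, which is the only earlier one we know for $n>1$,
studies the B\"acklund transforms defined by $\ker A$ and $\im Q$.
Their Frenet flags are built by induction from the vanishing of a
sequence of holomorphic differentials, their canonical complex
structures are identified, and their energies are compared with that
of $f$ by the Pl\"ucker relation. The curve $f$ is then projected along
the linear span of a B\"acklund transform. For $n=1$ there are related
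proofs in \cite{bflpp}, \cite{tori} and \cite{sequences}, which also
rest on B\"acklund transforms.

We keep Leschke's idea of projecting along a constant $S$--stable
subspace $H$ with $\im Q\subset H\subset\ker A$, but we write down such
a subspace directly. Split the $(-i)$--eigenbundle of $S$ into
holomorphic line bundles, and keep the summands whose degree is at
least that of the line bundle of $f$. Their quaternionic span is $H$.
This follows from three applications of the fact that a nonzero
holomorphic map of line bundles cannot lower the degree
(Lemma~\ref{l:key}). The Willmore energy is then $4\pi$ times the
degree of the quotient by $H$. No B\"acklund transform, no sequence of
differentials and no Pl\"ucker relation is needed.

Filtering by the degrees of the Birkhoff--Grothendieck summands is a
method we take from the work of Burstall \cite{burstall} and of
Burstall and Rawnsley \cite{br} on harmonic spheres in compact
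symmetric spaces. What we add is that, for a Willmore sphere, one step
of this filtration spans a constant subspace. Sections~2 and~3 contain
standard material from \cite{bflpp}, \cite{flpp}, \cite{leschke} and
\cite{envelopes}, which we derive in complex notation. As in
\cite{leschke}, we quote the Euler--Lagrange equation of the Willmore
energy from \cite{envelopes}. Beyond this and the basic definitions we
use only textbook facts on holomorphic vector bundles.

\section{Frenet curves and holomorphic bundles}

We describe Frenet curves in terms of complex holomorphic bundles.
Throughout, $M$ is a compact connected Riemann surface with canonical
bundle $K$ and local coordinate $z=x+iy$, and $*dz=i\,dz$,
$*d\zb=-i\,d\zb$. We will use that the image of a holomorphic bundle map
over $M$ agrees, away from a finite set, with a holomorphic subbundle.

Let $V=M\times\H^{n+1}$, $n\ge1$, be the trivial bundle of right
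quaternionic vector spaces, and let $\nabla$ be its trivial connection.
We regard $V$ as a complex bundle by right multiplication with $i$.
Right multiplication with $j$ is then antilinear and parallel. A
\emph{complex structure} is a quaternionic linear
$S\in\Gamma(\End(V))$ with $S^2=-1$. Its eigenbundles
\[
E_\pm=\{\psi\in V\mid S\psi=\pm\psi i\}
\]
satisfy $V=E_+\oplus E_-$ and $E_-=E_+j$. There is a unique
decomposition $\nabla=D+A+Q$ into a quaternionic connection $D$
commuting with $S$ and two $\End(V)$--valued $1$--forms, the
\emph{Hopf fields}, with
\begin{equation}\label{eq:types}
*A=SA=-AS,\qquad *Q=-SQ=QS.
\end{equation}
It follows that
\begin{equation}\label{eq:dS}
\nabla S=[A+Q,S]=2{*Q}-2{*A}.
\end{equation}

Write $A=a\,dz+\bar a\,d\zb$ and $Q=q\,dz+\bar q\,d\zb$. The
coefficients are complex linear endomorphisms of $V$ with
$\bar a(\psi j)=(a\psi)j$ and $\bar q(\psi j)=(q\psi)j$. By
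\eqref{eq:types}, the maps $a,\bar q$ send $E_-$ to $E_+$ and vanish on
$E_+$, while $\bar a,q$ send $E_+$ to $E_-$ and vanish on $E_-$. In the
splitting $V=E_+\oplus E_-$ we therefore have
\begin{equation}\label{eq:blocks}
\nabla_z=\begin{pmatrix}D_z&a\\ q&D_z\end{pmatrix},\qquad
\nabla_\zb=\begin{pmatrix}D_\zb&\bar q\\ \bar a&D_\zb\end{pmatrix}.
\end{equation}
These two operators commute. The diagonal blocks of their commutator
give
\begin{equation}\label{eq:curv}
[D_z,D_\zb]=\bar qq-a\bar a\ \text{ on }E_+,\qquad
[D_z,D_\zb]=\bar aa-q\bar q\ \text{ on }E_-,
\end{equation}
and the lower left block gives
\begin{equation}\label{eq:codazzi}
[D_\zb,q]=[D_z,\bar a].
\end{equation}
We always equip $E_+$ and $E_-$ with the holomorphic structure $D_\zb$.

\begin{lemma}\label{l:beta}
Let $U\subset E_\pm$ be a holomorphic subbundle which is preserved by
$[D_z,D_\zb]$. Then the bundle map
\[
\beta_U:U\to K\otimes(E_\pm/U),\qquad
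u\mapsto dz\otimes(D_zu\bmod U),
\]
is holomorphic.
\end{lemma}

\begin{proof}
For a local holomorphic section $u$ of $U$, the section
$D_\zb D_zu=-[D_z,D_\zb]u$ lies in $U$.
\end{proof}

We identify a smooth map $f:M\to\HP^n$ with the quaternionic line
subbundle $L\subset V$ whose fiber at $p$ is $f(p)$.

\begin{definition}[see \cite{leschke}, \cite{envelopes}]\label{d:frenet}
Let $S$ be a complex structure which is smooth on all of $M$. Then $f$
is a \emph{Frenet curve} with \emph{canonical complex structure} $S$
if, away from a finite set, there is an $S$--stable flag
$L=V_0\subset V_1\subset\dots\subset V_n=V$ of quaternionic subbundles,
$\rank V_k=k+1$, with the following properties.
\begin{enumerate}
\item[(a)] For $k<n$ the derivative $\delta_k=\nabla|_{V_k}\bmod V_k$
has image $V_{k+1}/V_k$ and satisfies $*\delta_k=S\delta_k=\delta_kS$.
\item[(b)] $\im A\subset L$ and $V_{n-1}\subset\ker Q$.
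\end{enumerate}
\end{definition}

The finite exceptional set accounts for the Weierstrass points of $f$.

\begin{lemma}\label{l:flag}
The map $f$ is a Frenet curve with canonical complex structure $S$ if
and only if there are holomorphic subbundles
$F_0\subset\dots\subset F_n=E_+$ over all of $M$, with
$\rank F_k=k+1$ and $L=F_0\oplus F_0j$, such that
\begin{enumerate}
\item $F_{k+1}=F_k+D_zF_k$ for $k<n$, away from a finite set;
\item $\im a\subset F_0$ and $F_{n-1}\subset\ker q$.
\end{enumerate}
In this case
\begin{equation}\label{eq:degrees}
\deg(E_+/F_{n-1})\ge\deg F_0-n\deg K.
\end{equation}
\end{lemma}

\begin{proof}
We first work away from a finite set. The $S$--stable flags in $V$
correspond to the complex flags in $E_+$ by $V_k=F_k\oplus F_kj$, and
(b) is equivalent to (2). If (b) holds, then $A$ and $Q$ preserve
$V_k$, so that $\delta_k$ is induced by $D$ and commutes with $S$.
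Restricting $\delta_k$ to $F_k$, we see that (a) holds if and only if
each $F_k$ is $D_\zb$--stable and (1) holds.

Next we extend the flag of a Frenet curve to $M$. By continuity,
$F_0=L\cap E_+$ is a holomorphic line subbundle over all of $M$. Suppose
that $F_k$, $k<n$, has been extended. By (2) and \eqref{eq:curv}, the
curvature $[D_z,D_\zb]$ maps $F_k$ into $F_0$. Hence $\beta_{F_k}$ is
holomorphic by Lemma~\ref{l:beta}, and its image provides the extension
of $F_{k+1}/F_k$.

Finally, put $F_{-1}=0$. By (1), each $\beta_{F_k}$ induces a nonzero
holomorphic map of line bundles
$F_k/F_{k-1}\to K\otimes(F_{k+1}/F_k)$. Adding the resulting $n$
inequalities of degrees gives \eqref{eq:degrees}.
\end{proof}

\begin{examples}\label{ex}
Let $f:M\to\HP^n$ be a Frenet curve.
\begin{enumerate}
\item The \emph{dual curve} $f^*$ is the annihilator $V_{n-1}^\perp$ in
the quaternionic dual bundle $V^*$. The derivative of $V_k^\perp$ is
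$-\delta_k^*$, and by \eqref{eq:types} the pair of Hopf fields of $S^*$
is $(-Q^*,-A^*)$. Thus $f^*$ is a Frenet curve with flag
$V_{n-1-k}^\perp$ and canonical complex structure $S^*$, and
$f^{**}=f$.
\item If $A=0$, then $\nabla_\zb=D_\zb$ on $E_+$ by \eqref{eq:blocks}.
Hence $F_0$ is a holomorphic line subbundle of the trivial bundle
$M\times\C^{2n+2}$, that is, a holomorphic curve $h:M\to\CP^{2n+1}$.
Since $L=F_0\oplus F_0j$, the curve $f$ is the \emph{twistor
projection} of $h$: it is the composition of $h$ with
$\psi\C\mapsto\psi\H$. If instead $Q=0$, the same applies to $f^*$.
\end{enumerate}
\end{examples}

\section{Willmore curves in $\HP^n$}

We recall the Willmore energy and its Euler--Lagrange equation, and
deduce that the Hopf fields of a Willmore curve are holomorphic.

\begin{definition}[see {\cite[Def.~3.1]{envelopes}}]
The \emph{Willmore energy} of a Frenet curve is
\[
W(f)=2\int_M\langle A\wedge *A\rangle,\qquad
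\langle\,\cdot\,\rangle=\tfrac14\tr_\R .
\]
The curve is \emph{Willmore} if it is critical for $W$ among Frenet
curves, the conformal structure of $M$ being allowed to vary.
\end{definition}

This is also the energy of the quaternionic holomorphic line bundle
$L^{-1}$, which serves as the definition in \cite{leschke}; see
\cite[Rem.~3.3]{envelopes}. Since
$A\wedge*A=-i(a\bar a+\bar aa)\,dz\wedge d\zb$, we have, in terms of
the complex trace,
\begin{equation}\label{eq:energy}
W(f)=-2i\int_M\tr(\bar aa)\,dz\wedge d\zb
=-4\int_M\tr(\bar aa)\,dx\wedge dy.
\end{equation}
If $\psi$ spans $F_0$ and $a(\psi j)=\psi\lambda$, then
$a\bar a\psi=-\psi|\lambda|^2$. As $\im a\subset F_0$, this gives
$\tr(\bar aa)=-|\lambda|^2$, so that $W(f)\ge0$.

The Willmore condition will enter only through the following first
variation formula, which holds in every genus.

\begin{theorem}[see {\cite[Thm.~3.2]{envelopes}}]\label{t:EL}
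The Willmore curves are the Frenet curves which satisfy
$d^\nabla{*A}=0$.
\end{theorem}

\begin{lemma}\label{l:hol}
For a Willmore curve the bundle maps
\[
a\,dz:E_-\to K\otimes F_0\qquad\text{and}\qquad
q\,dz:E_+/F_{n-1}\to K\otimes E_-
\]
are holomorphic.
\end{lemma}

\begin{proof}
Since $*A=ia\,dz-i\bar a\,d\zb$, the equation $d^\nabla{*A}=0$ reads
\[
0=[\nabla_\zb,a]+[\nabla_z,\bar a]=[D_\zb,a]+[D_z,\bar a].
\]
Here the terms $[\bar a,a]$ and $[a,\bar a]$ have cancelled, and
$[\bar q,a]=[q,\bar a]=0$. The two terms on the right lie in different
blocks, so both vanish. Now \eqref{eq:codazzi} gives $[D_\zb,q]=0$.
\end{proof}

\section{Frenet curves with a reducing subspace}

In this section we assume that a constant subspace lies between the
image of $Q$ and the kernel of $A$, and we draw the geometric
consequences.

\begin{definition}
A quaternionic subspace $H\subset\H^{n+1}$, viewed as a constant
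subbundle of $V$, \emph{reduces} the Frenet curve $f$ if
\[
SH=H\qquad\text{and}\qquad\im Q\subset H\subset\ker A.
\]
We allow $H=0$ and $H=\H^{n+1}$.
\end{definition}

If $H$ reduces $f$, then $H^\perp$ reduces $f^*$ by
Examples~\ref{ex}(1). Moreover, $\nabla$ and $S$ descend along the
projection $\pi:V\to\check V=V/H$, and hence so do $D$, $A$ and $Q$.
On $\check V$ we have $Q=0$, and $\pi$ maps $E_\pm$ holomorphically
onto the eigenbundles $\check E_\pm$ of $\check V$. The second part of
the next statement corresponds to \cite[Prop.~6.2]{leschke}. We write
$\N=\{0,1,2,\dots\}$.

\begin{prop}\label{p:project}
Let $H$ reduce the Frenet curve $f:M\to\HP^n$, and put $m=n-\dim H$.
\begin{enumerate}
\item $W(f)=-4\pi\deg\check E_-\in4\pi\N$.
\item If $m\ge1$, then $\pi L$ agrees, away from a finite set, with a
Frenet curve $\check f:M\to\HP^m$ with $W(\check f)=W(f)$. The dual
curve of $\check f$ is the twistor projection of a holomorphic curve
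in $\CP^{2m+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $a$ vanishes on $H$, the trace of $\bar aa$ is the same on
$V$ and on $\check V$. By \eqref{eq:curv}, the curvature of $D$ on
$\check E_-$ is $\bar aa\,dz\wedge d\zb$. The Chern--Weil formula and
\eqref{eq:energy} give
\[
\deg\check E_-=\frac{i}{2\pi}\int_M\tr(\bar aa)\,dz\wedge d\zb
=-\frac{W(f)}{4\pi}.
\]

(2) Let $\check F_k\subset\check E_+$ be the holomorphic subbundle which
agrees with $\pi F_k$ away from a finite set, and put $\check F_{-1}=0$.
Away from a finite set we have $\check F_{k+1}=\check F_k+D_z\check F_k$
for $0\le k<n$. Along the chain
\[
0=\check F_{-1}\subset\check F_0\subset\dots\subset\check F_n=\check E_+
\]
the rank grows by at most one in each step. If
$\check F_k=\check F_{k-1}$, then this bundle is $D_z$--stable and the
chain is constant from there on. Since $\check E_+$ has rank $m+1$, it
follows that $\rank\check F_k=k+1$ for $k\le m$. On $\check V$ we have
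$\im a\subset\check F_0$ and $q=0$. By Lemma~\ref{l:flag}, the bundle
$\check F_0\oplus\check F_0j$ is a Frenet curve $\check f$ with $Q=0$.
It has energy $W(f)$ by the equality of traces in (1), and its dual is
a twistor projection by Examples~\ref{ex}(2).
\end{proof}

If $n=\dim H=1$, then neither $f$ nor $f^*$ projects to a curve. This is
the classical situation in which all mean curvature spheres pass through
one point, compare \cite[Sec.~11.2]{bflpp}. We include a proof which
also covers branched ends.

\begin{prop}\label{p:minimal}
Let $f:S^2\to\HP^1$ be a Willmore sphere which is reduced by a line $H$.
Then $f^{-1}(H)$ is finite, and on its complement $f$ is a possibly
branched minimal surface $g$ in $\HP^1\setminus\{H\}=\R^4$ with planar
ends. More precisely, $g$ is the real part of a rational null curve in
$\C^4$, and each end is asymptotic to an affine $2$--plane. At an end
where $f$ is immersed the null curve has a simple pole.
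\end{prop}

\begin{proof}
Choose a basis of $\H^2$ whose first vector spans $H$. The holomorphic
map $\pi:F_0\to\check E_+$ is nonzero because $f$ is not constant. So
its zero set $f^{-1}(H)$ is finite. Elsewhere $L$ is spanned by
$\psi=(g,1)^t$ with an $\H$--valued function $g$. If $p$ is a zero of
order $k\ge1$ and $z(p)=0$, then $|g|$ is comparable to $|z|^{-k}$ near
$p$. In particular $k=1$ if $f$ is immersed at $p$.

Since $SH=H$, we can write
\[
S=\begin{pmatrix}N&T\\0&R\end{pmatrix},\qquad N^2=R^2=-1,
\]
with smooth functions $N,R,T:S^2\to\H$. From $SL=L$ and
$*\delta_0=\delta_0S$ we get $S\psi=\psi R$ and
\begin{equation}\label{eq:g}
gR-Ng=T,\qquad *dg=dg\,R.
\end{equation}
Thus $g$ is weakly conformal. The first column of $A$ and the second
row of $Q$ vanish, so \eqref{eq:dS} and $\im A\subset L\subset\ker Q$
give
\[
2{*A}=-\begin{pmatrix}0&g\,dR\\0&dR\end{pmatrix},\qquad
2{*Q}=\begin{pmatrix}dN&-dN\,g\\0&0\end{pmatrix}.
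\]
Hence $g\,dR$ and $dN\,g$ extend smoothly to $S^2$. The first of these
forms is closed by Theorem~\ref{t:EL}, so $g\,dR=dX$ for a smooth
$X:S^2\to\H$. Then $*dg=d(gR-X)$, and
\[
\Phi=g-\sqrt{-1}\,(gR-X)
\]
is a holomorphic map to $\H\otimes_\R\C=\C^4$ with real part $g$. It is
null because $g$ is conformal, and $|g|\le|\Phi|\le2|g|+|X|$ shows that
it has a pole of order $k$ at $p$. Thus $\Phi$ is rational and $g$ is
minimal.

Since $g\,dR$ and $dN\,g$ are bounded, $dR$ and $dN$ are $O(|z|^k)$ at
$p$. So $R-R(p)$ and $N-N(p)$ are $O(|z|^{k+1})$, and \eqref{eq:g}
yields
\[
gR(p)-N(p)g=T(p)+O(|z|).
\]
The real linear map $v\mapsto vR(p)-N(p)v$ of $\H$ has rank two, and
the limit $T(p)$ lies in its image. Therefore the distance of $g$ from
the affine $2$--plane $\{v\mid vR(p)-N(p)v=T(p)\}$ tends to zero at $p$.
\end{proof}

\begin{rem}\label{r:data}
Although we will not need it, a Willmore sphere $f:S^2\to\HP^n$ with
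$A\neq0$ can itself be recovered from a reducing subspace $H$ and one
rational curve. As for the one--step B\"acklund transform of
\cite{bflpp}, we integrate $2{*A}=dB$, so that $d(B+S)=2{*Q}$. At one
point we prescribe $B=-SP$, where $P$ is a quaternionic projection with
kernel $H$. Then $BH=0$ and $\im(B+S)\subset H$ hold at this point, and
hence everywhere. So $\ker B=H$ and $B^2=-BS$. With $C=BE_-$ we obtain
$V=H\oplus C\oplus Cj$, and $B$ acts on the summands by $0$, $i$ and
$-i$. For a local holomorphic section $u$ of $E_-$ we have
\[
\nabla_\zb(Bu)=-2i\,\bar au+B\bar qu=0,
\]
since $\bar aE_-=0$ and $\im\bar q\subset H$. Thus $C$ is a rational
curve in a Grassmannian of $\C^{2n+2}$. The pair $(H,C)$ determines
$B$, and $L=\im dB$ away from the finitely many zeros of $A$.
\end{rem}

\section{Willmore spheres in $\HP^n$}

It remains to find a reducing subspace. We use the
Birkhoff--Grothendieck theorem \cite{grothendieck}: every holomorphic
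vector bundle over $S^2$ is a direct sum of holomorphic line bundles.

\begin{lemma}\label{l:key}
Every Willmore sphere $f:S^2\to\HP^n$ has a reducing subspace.
\end{lemma}

\begin{proof}
Put $\ell=\deg F_0$. Call a holomorphic bundle \emph{high} if it is a
direct sum of line bundles of degree $\ge\ell$, and \emph{low} if it is
a direct sum of line bundles of degree $<\ell$. The zero bundle is both.
Every holomorphic map from a high bundle to a low bundle vanishes.

Split $E_-$ into holomorphic line bundles, and let $U$ be the sum of
those of degree $\ge\ell$. Since $\deg K=-2$, and by
\eqref{eq:degrees},
\[
U\text{ and }E_+/F_{n-1}\text{ are high},\qquad
K\otimes F_0\text{ and }K\otimes(E_-/U)\text{ are low}.
\]
By Lemma~\ref{l:hol}, the maps $U\to K\otimes F_0$ and
$E_+/F_{n-1}\to K\otimes(E_-/U)$ induced by $a\,dz$ and $q\,dz$ are
holomorphic. So they vanish:
\begin{equation}\label{eq:U}
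aU=0,\qquad\im q\subset U.
\end{equation}
Consequently the curvature $\bar aa-q\bar q$ of $E_-$ preserves $U$. By
Lemma~\ref{l:beta} the map $\beta_U:U\to K\otimes(E_-/U)$ is
holomorphic, so it vanishes too. Thus $U$ is stable under both $D_z$
and $D_\zb$.

The quaternionic subbundle $H=U\oplus Uj$ is therefore stable under $S$
and $D$. From \eqref{eq:U} and $\bar aE_-=0$ we get $AU=0$, and hence
$AH=0$. From \eqref{eq:U} and $\im\bar q=(\im q)j$ we get
$\im Q\subset H$. It follows that $H$ is stable under $\nabla=D+A+Q$,
which means that $H$ is constant.
\end{proof}

We can now prove Leschke's theorem. The wording of
\cite[Thm.~7.5]{leschke} combines the alternatives (2) and (3) below in
one phrase. We spell them out as they are established in the proof
given there: one first projects $f$ or $f^*$, and then takes the dual
curve in $\HP^m$. The order matters, since the projection preserves the
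Willmore energy, whereas a curve with $A=0$ has energy zero.

\begin{theorem}
Let $f:S^2\to\HP^n$ be a Willmore sphere. Then
\[
W(f)\in4\pi\N,
\]
and $f$ comes from complex holomorphic data in one of the following
ways.
\begin{enumerate}
\item $n=1$, and $f$ is a minimal surface in $\R^4$ with planar ends.
\item $f$ or $f^*$ is the twistor projection of a holomorphic curve
$S^2\to\CP^{2n+1}$.
\item For some $1\le m<n$, one of $f$ and $f^*$ projects to a Frenet
curve in $\HP^m$ whose dual curve is the twistor projection of a
holomorphic curve $S^2\to\CP^{2m+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H$ be the reducing subspace given by Lemma~\ref{l:key}, and put
$r=\dim H$. Proposition~\ref{p:project}(1) gives $W(f)\in4\pi\N$.

If $r=0$ or $r=n+1$, then $Q=0$ or $A=0$, and (2) holds by
Examples~\ref{ex}(2). If $1\le r<n$, then
Proposition~\ref{p:project}(2) gives (3) with $m=n-r$. If $r=n>1$, then
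$f^*$ is reduced by the line $H^\perp$, and the same proposition,
applied to $f^*$, gives (3) with $m=n-1$. If $r=n=1$, then (1) holds by
Proposition~\ref{p:minimal}.
\end{proof}

\end{document}
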